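\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\si}{\sigma}
\newcommand{\acl}{{\rm acl}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\trdeg}{{\rm tr.deg}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\alg}{^{\rm alg}}
\newcommand{\zee}{{\mathbb Z}}

\begin{document}

\title{Imperfect fields and the dichotomy\\ for difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an existentially closed difference field, a type of SU-rank $1$ is
non-modular exactly when it is non-orthogonal to the fixed field of some
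$\si^m\Frob^{-n}$. In positive characteristic this theorem of
Chatzidakis, Hrushovski and Peterzil was obtained through virtual ideals
and a generalisation of the main theorem on Zariski geometries. We prove
it, in all characteristics, using degrees of field extensions and linear
algebra. The new point is that a non-algebraic difference field extension
of finite transcendence degree can be replaced, up to algebraic closure,
by an \emph{imperfect} field invariant under some $\si^m\Frob^{-n}$. This
suffices to run the linearisation argument of Pillay and Ziegler without
any separability assumption.
\end{abstract}

\section*{Introduction}

Zilber's principle predicts that a set of rank one carries rich families
of curves only if a field is responsible for them. For difference
equations the candidates are easy to list: the fixed field of $\si$ and,
in characteristic $p>0$, the fields defined by $\si^m(x)=x^{p^n}$. The
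dichotomy theorem says that the list is complete. In a model of ACFA, the
theory of existentially closed difference fields, a type of SU-rank $1$
fails to be modular if and only if it is non-orthogonal to one of these
fields.

Chatzidakis and Hrushovski proved this in characteristic $0$, by a study
of ramification \cite{CH}. The general case is their joint work with
Peterzil \cite{CHP}; a faulty lemma in that paper was later repaired in
\cite{CHv}. The argument has several stages. One forms a limit structure
out of the reducts to the powers of $\si$, proves a dimension theorem for
it, adapts the theory of Zariski geometries \cite{HZ} so as to interpret
a field, and finally identifies that field.

In characteristic $0$, Pillay and Ziegler \cite{PZ} found a much shorter
route. The jets of a difference variety at a point form vector spaces
with a semilinear automorphism. Subvarieties through the point are
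determined by invariant subspaces, and these have coordinates in the
fixed field. Inseparability obstructs this argument in characteristic
$p$. The canonical base property which it establishes does hold in all
characteristics, by a theorem of Chatzidakis \cite{C}, but her proof
takes the dichotomy as an input.

The obstruction is already visible for $\si(x)=x^p$: the transforms
$\si^i(x)$, $i\in\zee$, generate a perfect field, which has no
derivations. Here the cure is to replace $\si$ by $\si\Frob^{-1}$. For
the system $\si(x)=x$, $\si(y)=y^p$, no such twist removes all the
inseparability. We therefore ask for less, namely a twist $\tau$ for
which the $\tau$-transforms generate a field which is \emph{not perfect}.
Proposition~\ref{twist} shows that there always is one. Let $N$ be a
separably closed, imperfect, $\tau$-invariant field obtained in this way.
As a vector space over $N^{p^k}$, it serves as a jet space. These spaces
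only detect algebraic relations over $\bigcap_kN^{p^k}$, which may be
larger than the base. But that intersection is a difference field of
smaller transcendence degree than $N$, and an induction completes the
proof.

The linear algebra of section 3 is taken from \cite{PZ}, and in
characteristic $0$ our proof is a rephrasing of theirs. Treating
$\bigcap_kN^{p^k}$ as a field of constants is standard in the model
theory of separably closed fields. Proposition~\ref{twist} appears to be
new. It is a non-linear analogue of the existence of a rational slope in
Dieudonn\'e--Manin theory \cite{M}. The forward and backward composita in
its proof recall Willis' groups $U_\pm$ \cite{W}, which were related to
difference fields in \cite{CHld}, and its Claim resembles the coding
arguments of expansive dynamics \cite{BL}. No result of \cite{CHP},
\cite{CHv}, \cite{HZ} or \cite{PZ} is assumed.

\medskip\noindent
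{\bf Plan of the paper}. Section 1 fixes the terminology and lists the
basic facts on ACFA which we need. Section 2 constructs the twist.
Section 3 uses it to descend linear relations. The dichotomy,
Theorem~\ref{main}, is deduced in section 4, which ends with two
complements.

\section{Setting, notation, preliminary remarks}

\begin{para}\label{setting}{\bf Setting}.
We work in a sufficiently saturated model $(\Omega,\si)$ of ACFA, of
characteristic $p$. We let $\Frob(x)=x^p$ if $p>0$; if $p=0$, then
$\Frob$ is the identity and $x^{p^n}$ stands for $x$. The separable and
algebraic closures of a field $L$ are $L^s$ and $L\alg$. A \emph{closed
field} is a small algebraically closed subfield $A$ of $\Omega$ with
$\si(A)=A$. We use the following facts from sections 1 and 2 of
\cite{CH}.
\begin{enumerate}
\item[(a)] $\acl(X)$ is the smallest closed field containing $X$.
\item[(b)] Every small difference field extension of a closed field $A$
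embeds in $\Omega$ over $A$.
\item[(c)] Closed fields $A,B$ are independent over a common closed
subfield $C$ if and only if they are algebraically independent over $C$;
equivalently, linearly disjoint over $C$.
\item[(d)] If $E$ is closed and $\SU(a/E)$ is finite, then so is
$\trdeg(\acl(Ea)/E)$.
\end{enumerate}
A \emph{twist} is an automorphism $\tau=\si^m\Frob^{-n}$ with $m\geq1$
and $n\in\zee$ relatively prime. It commutes with $\si$ and preserves
every closed field. Its fixed field $\Fix(\tau)$ is defined by
$\si^m(x)=x^{p^n}$. If $D$ is closed and $c$ is a tuple in $\Fix(\tau)$,
then
\begin{equation}\label{fix}
\acl(Dc)=D(c,\si(c),\ldots,\si^{m-1}(c))\alg.
\end{equation}
\end{para}

\begin{para}\label{echelon}{\bf Fields of definition}.
Let $M$ be a field. A subspace $W$ of $M^s$ is \emph{defined over} a
subfield $F$ if it is spanned by vectors of $F^s$. This happens exactly
when the reduced echelon basis of $W$ has its entries in $F$. So a
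subspace defined over several subfields is defined over their
intersection. If $W$ is stable under an automorphism of $M$, acting on
coordinates, then these entries are fixed, by uniqueness of the echelon
basis. If $W$ is stable under a derivation, they are constants: the
derivative of a basis vector lies in $W$ and is zero at all the pivots.
\end{para}

\begin{defns}
Let $E$ be closed, $q$ a type over $E$ of SU-rank $1$, and $\tau$ a
twist.
\begin{enumerate}
\item $q$ is \emph{modular} if for all finite tuples $a,b$ of
realisations of $q$, the fields $\acl(Ea)$ and $\acl(Eb)$ are independent
over their intersection.
\item $q$ is \emph{non-orthogonal} to $\Fix(\tau)$ if there are a closed
$D\supseteq E$, a realisation $a$ of $q$ independent from $D$ over $E$,
and a tuple $c$ in $\Fix(\tau)$, such that $a$ and $c$ are not
independent over $D$.
\item A closed field $M\supseteq E$ \emph{avoids $\Fix(\tau)$ over $E$}
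if
$$\Fix(\tau)\cap\acl(DM)\subseteq D\quad\hbox{for every closed }
D\supseteq E.$$
\end{enumerate}
\end{defns}

\begin{rems}\label{rems}
The following are standard; we keep the same notation.
\begin{enumerate}
\item If $M$ avoids $\Fix(\tau)$ over $E$, and $E\subseteq A\subseteq
M'\subseteq M$ are closed, then $M'$ avoids it over $A$. If $M_1$ and
$M_2$ avoid it over $E$, so does $\acl(M_1M_2)$.
\item $q$ is orthogonal to $\Fix(\tau)$ if and only if $\acl(Ea)$ avoids
$\Fix(\tau)$ over $E$ for every $a$ realising $q$.
\item $q$ is modular if and only if it is one-based: for every finite
tuple $a$ of realisations of $q$ and every closed $B\supseteq E$, the
fields $\acl(Ea)$ and $B$ are independent over their intersection.
\end{enumerate}
\end{rems}

\begin{proof}
(1) The first assertion is clear. For the second, apply the definition to
$M_2$ and $\acl(DM_1)$, and then to $M_1$ and $D$.

(2) Suppose that $c\in\Fix(\tau)\cap\acl(Da)$ is not in $D$. Then $a$ is
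not in $D$, so it is independent from $D$ over $E$ because $\SU(q)=1$.
Thus $D,a,c$ witness non-orthogonality. Conversely, take witnesses
$D,a,c$. By (\ref{fix}) we may enlarge $c$ so that $\acl(Dc)=D(c)\alg$.
For each $l$, the polynomials of degree $\leq l$ over $\acl(Da)$ which
vanish at $c$ form a $\tau$-stable space. By \ref{echelon} it is defined
over $\Fix(\tau)\cap\acl(Da)$. These spaces are not all defined over $D$,
since $a$ and $c$ are not independent over $D$.

(3) Assume $q$ modular. Enlarge $a$ by finitely many transforms so that
$\acl(Ea)=E(a)\alg$, and let $Z$ be the algebraic locus of $a$ over $B$.
Let $a,b_1,b_2,\ldots$ be $B$-independent realisations of $\tp(a/B)$. The
$b_i$ are Zariski dense in $Z$, so $Z$ is defined over
$B'=\acl(Eb_1\ldots b_l)$ for some $l$, and it is the locus of $a$ over
$B'$. By modularity $Z$ is defined over $\acl(Ea)$, hence over
$\acl(Ea)\cap B$. This is the required independence. The converse is
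trivial.
\end{proof}

\section{Existence of invariant imperfect fields}

In this section $p>0$. For a field $L$ we write $\delta(L)=[L:L^p]$.

\begin{lem}\label{imp}
Let $L'/L$ be an algebraic extension, with $\delta(L)$ finite.
\begin{enumerate}
\item $\delta(L')\leq\delta(L)$, with equality if $L'/L$ is finite.
\item If $L'/L$ is purely inseparable and $\delta(L')=\delta(L)$, then
$L'/L$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $L'/L$ is finite, compute $[L':L^p]$ through $L$ and through
$L'^p$, using $[L'^p:L^p]=[L':L]$. In general, finitely many elements of
$L'$ which are linearly independent over $L'^p$ lie in a finite extension
$L_1\subseteq L'$ of $L$, and are linearly independent over $L_1^p$.

(2) Let $L_1$ be generated over $L$ by a basis of $L'$ over $L'^p$, and
let $L_2\subseteq L'$ be any finite extension of $L_1$. That basis has
$\delta(L_2)$ elements, so it is also a basis of $L_2$ over $L_2^p$.
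Hence $L_2=L_1L_2^p$. Iterating, $L_2=L_1L_2^{p^k}=L_1$ for large $k$.
Thus $L'=L_1$.
\end{proof}

\begin{para}\label{index}{\bf Indices}.
Consider subfields of $\Omega$ with $\delta$ finite. Call two of them,
$F$ and $F'$, \emph{commensurable} if $F^{p^k}\subseteq F'$ and
$F'^{p^k}\subseteq F$ for some $k$. This is an equivalence relation. For
commensurable fields put
$$[F:F']=\frac{[F:F_0]}{[F':F_0]}\in p^{\zee},$$
where $F_0$ is any common subfield over which both are finite, for
instance $F^{p^k}$. This index is preserved by field automorphisms of
$\Omega$, and $[F:F'']=[F:F'][F':F'']$.

Suppose that $L$ and $\si(L)$ are commensurable. Then so are $L$ and
$\gamma(L)$ for each $\gamma=\si^i\Frob^j$, and the two properties of the
index give
\begin{equation}\label{hom}
[L:\gamma(L)]=[L:\si(L)]^i\,\delta(L)^j.
\end{equation}
If $L'$ is commensurable with $L$, they also give
\begin{equation}\label{inv}
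[L':\gamma(L')]=[L':L]\,[L:\gamma(L)]\,[\gamma(L):\gamma(L')]
=[L:\gamma(L)].
\end{equation}
\end{para}

\begin{prop}\label{twist}
Let $B\subsetneq M$ be closed fields, with $M=B(a)\alg$ for a finite
tuple $a$. Then there are a twist $\tau$ and a field $N$ such that
$$B(a)^s\subseteq N\subsetneq M,\qquad \tau(N)=N,$$
and $C=\bigcap_kN^{p^k}$ is a closed field containing $B$.
\end{prop}

\begin{proof}
A field $L$ between $B(a)^s$ and $M$ is separably closed, and $M$ is its
perfect hull. So $L$ is perfect only if $L=M$. By Lemma~\ref{imp},
$\delta(L)$ is finite. Call such an $L$ \emph{admissible} if $L\neq M$
and $\si(L)$ is commensurable with $L$.

The field $B(a)^s$ is admissible. Indeed, it is imperfect because $B(a)$
is finitely generated and not algebraic over $B$; and for large $k$ the
$p^k$-th powers of the coordinates of $\si(a)$ and $\si^{-1}(a)$ lie in
$B(a)^s$.

Choose an admissible $L$ with $\delta(L)$ minimal. Since $\delta(L)$ is a
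power of $p$ greater than $1$, we can write $[L:\si(L)]=\delta(L)^{n/m}$
with $m\geq1$ and $n$ relatively prime. Let $\tau=\si^m\Frob^{-n}$. By
(\ref{hom}), $[L:\tau(L)]=1$. For an interval $I$ of $\zee$, let $L_I$ be
the compositum of the fields $\tau^i(L)$, $i\in I$.

\medskip\noindent
{\bf Claim}. One of $L_{[0,\infty)}$ and $L_{(-\infty,0]}$ is different
from $M$.

\smallskip
Otherwise the finite extension $L^{1/p}$ of $L$ is contained in both
$L_{[0,r]}$ and $L_{[-r,0]}$, for some $r$. Applying $\tau^i$, we get
$$\tau^i(L)^{1/p}\subseteq L_{[i,i+r]}\cap L_{[i-r,i]}.$$
If $0\leq i\leq 2r$, one of these two intervals lies in $[0,2r]$. Hence
$L_{[0,2r]}$ is perfect. But it is a finite extension of the imperfect
field $L$, which contradicts Lemma~\ref{imp}(1) and proves the Claim.

\medskip
Let $N$ be one of the two fields of the Claim, with $N\neq M$. Fix $k$
such that $\si(L)^{p^k}\subseteq L$ and $L^{p^k}\subseteq\si(L)$. As
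$\tau$ commutes with $\si$, the same inclusions hold for each
$\tau^i(L)$, and so for $N$. Thus $N$ is admissible. By the minimality of
$\delta(L)$ and Lemma~\ref{imp}, $N$ is finite over $L$. So it is
commensurable with $L$, and (\ref{inv}) gives $[N:\tau(N)]=1$. By
construction one of $N$, $\tau(N)$ contains the other. Therefore
$\tau(N)=N$.

Finally, $C$ contains $B$ and is perfect. Being an intersection of
separably closed fields, it is separably closed, hence algebraically
closed. Since $N$ and $\si(N)$ are commensurable, $\si(C)=C$.
\end{proof}

\section{Descending linear relations}

The characteristic is again arbitrary.

\begin{lem}\label{linear}
Let $A\subseteq M$ be closed fields, and $\tau$ a twist such that $M$
avoids $\Fix(\tau)$ over $A$. Let $V$ be a finite-dimensional $A$-vector
space with a $\tau$-semilinear bijection $T$. Then every $M$-subspace $W$
of $V\otimes_AM$ which is invariant under $T\otimes\tau$ is defined over
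$A$.
\end{lem}

\begin{proof}
Write $\tau=\si^m\Frob^{-n}$, $V=A^r$, and $T(v)=G\tau(v)$ with
$G\in\GL_r(A)$. Take $r\times r$ matrices $Y_0,\ldots,Y_{m-1}$ of
independent indeterminates over $M$. Extend $\si$ to an automorphism of
the perfect hull of $M(Y_0,\ldots,Y_{m-1})$ by
$$\si(Y_i)=Y_{i+1}\quad(i<m-1),\qquad
\si(Y_{m-1})=\Frob^n(G^{-1}Y_0),$$
where $\Frob$ acts on the entries. Embed this difference field in
$\Omega$ over $M$. Then $Y=Y_0$ is invertible, $\tau(Y)=G^{-1}Y$, and
$D=A(Y_0,\ldots,Y_{m-1})\alg$ is a closed field with $D\cap M=A$.

Let $W'$ be the span of $W$ in $\Omega^r$. Since
$\tau(Y^{-1}w)=Y^{-1}G\tau(w)$, the space $Y^{-1}W'$ is stable under
$\tau$. By \ref{echelon} it is defined over
$\Fix(\tau)\cap\acl(DM)\subseteq D$. So $W'$ is defined over $D$ as well
as over $M$, and hence over $A$.
\end{proof}

\begin{prop}\label{descent}
Let $A$ and $B$ be closed fields containing the closed field $E$, with
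$\trdeg(A/E)$ finite and $A\not\subseteq B$. Assume that $M=\acl(AB)$
avoids $\Fix(\tau)$ over $A$, for every twist $\tau$. Then there is a
closed field $C\supseteq B$ such that $A\not\subseteq C$, and $A$ is
independent from $C$ over $A\cap C$.
\end{prop}

\begin{proof}
We first choose a twist $\tau$, fields $C$ and $N_0$, and for each
$k\geq1$ an $A$-vector space $V_k$ and an $M$-vector space $V'_k$.
Scalars act on the right-hand factor of tensor products.

If $p>0$, let $a$ be a transcendence basis of $A$ over $E$, so that
$M=B(a)\alg$. Take $\tau$, $N$, $C$ from Proposition~\ref{twist}, and put
$$N_0=N\cap A,\qquad V_k=N_0\otimes_{N_0^{p^k}}A,\qquad
V'_k=N\otimes_{N^{p^k}}M.$$
The field $N_0$ is $\tau$-invariant, and is an algebraic extension of
$E(a)$. So $V_k$ has finite dimension, by Lemma~\ref{imp}.

If $p=0$, put $\tau=\si$, $C=B$, and
$$N_0=A,\qquad V_k=(A\otimes_EA)/I^k,\qquad V'_k=(M\otimes_BM)/J^k,$$
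where $I$ and $J$ are the kernels of the multiplication maps. Here $V_k$
has finite dimension because $I/I^2$, the module of differentials of
$A/E$, has.

In both cases $A$ is algebraic over $N_0$, $A\cap C\subseteq N_0$, and
$B\subseteq C\subsetneq M$; in particular $A\not\subseteq C$. Moreover
$\tau\otimes\tau$ induces $\tau$-semilinear bijections of $V_k$ and
$V'_k$, compatible with the natural $M$-linear map $V_k\otimes_AM\to
V'_k$. By Lemma~\ref{linear}, the kernel $W_k$ of this map is defined
over $A$.

Let $z_1,\ldots,z_s\in N_0$ be linearly dependent over $C$. We show that
they are linearly dependent over $A\cap C$. Put
$$R_k=\Bigl\{\lambda\in M^s\Bigm|\sum_iz_i\otimes\lambda_i=0
\hbox{ in }V'_k\Bigr\}.$$
This is the inverse image of $W_k$ under a linear map defined over $A$,
so it is defined over $A$. The subspaces $R_k$ decrease, and are
therefore equal to a fixed $R$ for large $k$. Every $C$-linear relation
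among the $z_i$ belongs to $R$, so $R\neq0$.

The space $R$ is also defined over $C$. If $p>0$, then $R_k$ is spanned
by the $N^{p^k}$-linear relations among the $z_i$. So $R$ is defined over
$N^{p^k}$ for all large $k$, hence over $C$. If $p=0$ and $\partial$ is a
$B$-derivation of $M$, then the derivation $1\otimes\partial$ maps
$J^{k+1}$ into $J^k$, so that $\partial(R_{k+1})\subseteq R_k$. Thus $R$
is stable under all such $\partial$. By \ref{echelon} it is defined over
their common field of constants, which is $B=C$.

It follows that $R$ contains a non-zero $\lambda\in(A\cap C)^s$. Applying
the multiplication map $V'_k\to M$ gives $\sum_iz_i\lambda_i=0$, as
wanted. So $N_0$ and $C$ are linearly disjoint over $A\cap C$. As $A$ is
algebraic over $N_0$, it is independent from $C$ over $A\cap C$.
\end{proof}

\section{Using the descent to get the dichotomy}

\begin{thm}\label{main}
Let $K$ be a model of {\rm ACFA} of characteristic $p\geq0$, let
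$E=\acl(E)\subseteq K$, and let $q$ be a type over $E$ of SU-rank $1$.
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $q$ is not modular;
\item[\rm(ii)] $q$ is non-orthogonal to the formula $\si^m(x)=x^{p^n}$,
for some relatively prime integers $m\neq0$ and $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Omega$ to be an elementary extension of $K$. The pairs $(m,n)$ and
$(-m,-n)$ define the same set, so (ii) says that $q$ is non-orthogonal to
$\Fix(\tau)$ for some twist $\tau$.

\smallskip
Assume that (ii) fails. Let $U$ be the closed field generated over $E$ by
finitely many realisations of $q$. It has finite transcendence degree
over $E$, and avoids every $\Fix(\tau)$ over $E$, by
Remarks~\ref{rems}(1) and (2). To prove that $q$ is modular, it suffices
to show that any closed fields $A$, $B$ between $E$ and $U$ are
independent over $A\cap B$. We use induction on $\trdeg(A/E)$.

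If $A\subseteq B$ this is trivial. Otherwise Proposition~\ref{descent}
applies, by Remark~\ref{rems}(1). Let $C$ be the field it gives, and put
$A'=A\cap C$. Then $A'$ is a proper closed subfield of $A$ containing
$E$, and $A'\cap B=A\cap B$. By induction, $A'$ is independent from $B$
over $A\cap B$. Since $B\subseteq C$, $A$ is independent from $B$ over
$A'$. We conclude by transitivity.

\smallskip
Assume now that (ii) holds, with $\tau=\si^m\Frob^{-n}$, and suppose that
$q$ is modular. By Remark~\ref{rems}(2) there are a closed $D\supseteq
E$, a realisation $a$ of $q$, and an element $c\in\Fix(\tau)\cap\acl(Da)$
outside $D$. Let $r=2m+1$, and let $(a_i,c_i)$, $0\leq i\leq r$, be
$D$-independent realisations of $\tp(a,c/D)$. Put
$$x=c_0,\quad y=\sum_{i=1}^rc_ix^i,\quad A=\acl(Da_1\ldots a_r),\quad
B=\acl(D,x,y).$$
By Remark~\ref{rems}(3), and because $D\subseteq A\cap B$, the fields $A$
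and $B$ are linearly disjoint over $A\cap B$. As $x$ is transcendental
over $A$, the definition of $y$ is, up to a scalar, the only $A$-linear
relation among the elements $y,x,\ldots,x^r$ of $B$. Hence
$c_1,\ldots,c_r\in A\cap B$, and $\trdeg(B/D)\geq r$. But $x$ and $y$ are
in $\Fix(\tau)$, so $\trdeg(B/D)\leq2m$ by (\ref{fix}). This is a
contradiction.
\end{proof}

We end with two complements, neither of which was used above.

\begin{para}{\bf The trichotomy}.
As in \cite{CHv}, one passes from the dichotomy to the trichotomy by
quoting \cite[5.12]{CH}, which holds in every characteristic: a modular
type of SU-rank $1$ with non-trivial geometry is non-orthogonal to a
definable subgroup of SU-rank $1$ of an algebraic group.
\end{para}

\begin{para}{\bf The dimension inequality}.
Our proof makes no use of the limit structures of \cite{CHP,CHv}, and
does not recover their finer theory. However, the inequality in the
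dimension theorem of \cite[section 2]{CHv} can also be obtained quickly.
The idea, that $\si$ permutes finitely many branches, is the one used
there; henselisation shortens the verification.

Let $k\subseteq K$ be algebraically closed fields. For $1\leq i\leq r$,
let $F_i$ be a finitely generated field extension of $k$, and $F'_i$ an
algebraic extension of $F_i$. Let $\si$ be an automorphism of
$S=F'_1\otimes_k\cdots\otimes_kF'_r\otimes_kK$. (The coordinate rings of
\cite{CHv} have this form, once $\si$ is replaced by a suitable power.)
For a prime $P$ of $S$, let $\dim P=\trdeg_K(S/P)$.

\smallskip\noindent
\emph{If $P_1,P_2\subseteq Q$ are $\si$-invariant primes of $S$, then
there is a prime $P$, invariant under a power of $\si$, such that
$P_1+P_2\subseteq P\subseteq Q$ and}
$$\dim P\geq\dim P_1+\dim P_2-\dim(0).$$
\end{para}

\begin{proof}
Let $X$ be the set of primes contained in $Q$ and minimal over $P_1+P_2$.
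It is non-empty and $\si$ permutes it. So it suffices to show that $X$ is
finite and that its members satisfy the inequality. These assertions do
not involve $\si$, and we may replace $F'_i$ by the separable closure of
$F_i$ in $F'_i$: this changes neither the spectrum nor the dimensions.

Now $R=F_1\otimes_k\cdots\otimes_kF_r\otimes_kK$ is a localisation of the
coordinate ring of a smooth $K$-variety, and $S$ is a directed union of
finite \'etale $R$-algebras. Hence a prime $P$ of $S$ has height
$\dim(0)-\dim P$, and $S_Q$ has the same strict henselisation as
$R_{Q\cap R}$. A local ring is Noetherian and regular if and only if its
strict henselisation is \cite[18.8]{EGA}. Thus $S_Q$ is Noetherian and
regular, and in particular $X$ is finite. In a regular local ring, a
prime minimal over the sum of two primes has height at most the sum of
their heights \cite[Ch.~V]{Se}. This is the inequality.
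\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} M. Boyle, D. Lind, Expansive subdynamics, Trans. Amer. Math.
Soc. 349 (1997), 55--102.

\bibitem{C} Z. Chatzidakis, A note on canonical bases and one-based types
in supersimple theories, Confluentes Math. 4 (2012); arXiv:1201.0134.

\bibitem{CH} Z. Chatzidakis, E. Hrushovski, Model theory of difference
fields, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem{CHld} Z. Chatzidakis, E. Hrushovski, An invariant for difference
field extensions, Ann. Fac. Sci. Toulouse Math. (6) 21 (2012), 217--234;
arXiv:0902.0844.

\bibitem{CHv} Z. Chatzidakis, E. Hrushovski, Revisiting virtual
difference ideals, Model Theory 3 (2024), 285--304; arXiv:1608.08438.

\bibitem{CHP} Z. Chatzidakis, E. Hrushovski, Y. Peterzil, Model theory of
difference fields, II: Periodic ideals and the trichotomy in all
characteristics, Proc. London Math. Soc. (3) 85 (2002), 257--311.

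\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique
IV, quatri\`eme partie, Publ. Math. IH\'ES 32 (1967).

\bibitem{HZ} E. Hrushovski, B. Zilber, Zariski geometries, J. Amer. Math.
Soc. 9 (1996), 1--56.

\bibitem{M} Yu. I. Manin, The theory of commutative formal groups over
fields of finite characteristic, Russian Math. Surveys 18 (1963), no.~6,
1--83.

\bibitem{PZ} A. Pillay, M. Ziegler, Jet spaces of varieties over
differential and difference fields, Selecta Math. (N.S.) 9 (2003),
579--599.

\bibitem{Se} J.-P. Serre, \emph{Local Algebra}, Springer, 2000.

\bibitem{W} G. Willis, The structure of totally disconnected, locally
compact groups, Math. Ann. 300 (1994), 341--363.

\end{thebibliography}

\end{document}
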